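\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,enumerate}

\def\IR{\mathbb R}
\def\IN{\mathbb N}
\def\IP{\mathbb P}
\def\ZF{\mathbf{ZF}}
\def\ZFC{\mathbf{ZFC}}
\def\AC{\mathbf{AC}}
\def\ACN{\mathbf{AC(\IN)}}
\def\ACF{\mathbf{AC(\IN,fin)}}
\def\ACP{\mathbf{AC(\IN,2)}}
\def\MCN{\mathbf{MC(\IN)}}
\def\UB{\mathbf{UB}}
\def\OM{\mathbf{OM}}
\def\CG{\mathbf{CG}}
\def\SC{\mathbf{SC}}
\def\Fr{\mathrm{Fr}}
\def\FF{\mathrm{F}}
\def\cO{\mathcal O}
\def\cN{\mathcal N}
\def\rest{{\restriction}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\lv}{lv}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

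\begin{document}
\title{Countable choice and uniform boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In $\ZF$, the countable axiom of choice $\ACN$ implies the uniform boundedness principle, the open mapping theorem and the closed graph theorem. We show that, for Banach spaces and for Fr\'echet spaces, these three statements are equivalent in $\ZF$ and do not imply $\ACN$: they hold in a model of $\ZF$ in which some sequence of pairs has no choice function. For $F$-spaces, where local convexity is not assumed, each of them is equivalent to $\ACN$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{The problem and the results}
Our base theory is $\ZF$, and all vector spaces are real. Consider the {\em uniform boundedness principle}:
\begin{quote}
$\UB$: {\em Every pointwise bounded family of continuous linear mappings from a Banach space to a normed space is equicontinuous.}
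\end{quote}
Let $\OM$ and $\CG$ be the open mapping theorem and the closed graph theorem for Banach spaces. The textbook proofs of these statements use Baire's theorem, hence dependent choices, but less is needed. Brunner \cite{Br} proved that
$$\ACN \Rightarrow \UB \Rightarrow \MCN,$$
where $\MCN$ is countable multiple choice. Fellhauer \cite[Section~3]{Fe} gave direct proofs of both implications, and derived from $\UB$ further principles, which select small subsets from infinitely many members of a sequence of sets. He also recorded that $\OM$ and $\CG$ are equivalent and imply $\UB$ (see also \cite[Chapter~27]{Sc}). The exact strength of these theorems was left open there. In particular, does one of them imply $\ACN$?

We answer this question in the negative. Our main result (Theorem~\ref{th:model} in Section~\ref{sec:model}) is the following: ``If $\ZF$ is consistent, then $\ZF+\UB+\OM+\CG$ does not prove that every sequence of pairs has a choice function.'' On the way, we show that $\UB$ implies $\OM$ and $\CG$, even for Fr\'echet spaces, and that all these statements are equivalent to the continuity of sequentially continuous seminorms (Theorem~\ref{th:equiv} in Section~\ref{sec:convex}). We also show that local convexity is responsible for the negative answer: ``For $F$-spaces, each of the three theorems is equivalent to $\ACN$'' (Theorem~\ref{th:F} in Section~\ref{sec:F}).

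One step of our argument resembles the proof of Morillon's criterion of compactness \cite[Theorem~1]{Mo}. There, dependent choices are avoided by first selecting a sequence of finite families of sets, and then going through these families one at a time, keeping at each step a member which is {\em stationary} for a given filter. In Section~\ref{sec:criterion} we apply a similar procedure to the eigenspaces of a sequence of commuting involutions, the filter expressing that a seminorm is unbounded. This yields an unbounded sequence of vectors which is fixed by an infinite group. In our model, such a sequence exists without help from a choice function, because the group which fixes it still exchanges the members of infinitely many pairs.

\subsection{Weak choice principles}\label{sub:choice}
We use the following statements; see \cite{HR} for background.
\begin{quote}
$\ACN$: {\em Every sequence of non-empty sets has a choice function.}

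$\MCN$: {\em For every sequence $(A_n)$ of non-empty sets, there is a sequence of non-empty finite sets $F_n\subseteq A_n$.}
\end{quote}
The restrictions of $\ACN$ to finite sets and to two-element sets are denoted by $\ACF$ and $\ACP$. Clearly $\ACN \Leftrightarrow \MCN+\ACF$.

\begin{remark}\label{rem:partial}
To prove $\MCN$ or $\ACF$, it is enough to make the required selection for infinitely many terms of each sequence: apply this to the products $A_0\times\dots\times A_n$, and project.
\end{remark}

\begin{lemma}\label{lem:mc}
Assume $\MCN$. A sequence of non-empty sets has a choice function in each of the following cases:
\begin{enumerate}[(i)]
\item the sets are convex subsets of a vector space;
\item the sets are subsets of a separable metric space.
\end{enumerate}
\end{lemma}
\begin{proof}
Select a non-empty finite subset of each set. In case (i), take its barycenter. In case (ii), the distances to the points of a dense sequence embed the space in $\IR^{\IN}$; take the lexicographically first point.
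\end{proof}

\subsection{Banach spaces, Fr\'echet spaces and $F$-spaces}
An {\em $F$-seminorm} on a vector space $E$ is a sub-additive mapping $p:E\to\IR_+$ such that, for every $x$, we have $p(\lambda x)\le p(x)$ when $|\lambda|\le1$, and $p(\lambda x)\to0$ as $\lambda\to0$. It is an {\em $F$-norm} if it vanishes only at $0$. It is {\em quasi-convex} if all sets $\{p\le r\}$ are convex.

A metric space is {\em complete} if all its Cauchy filters converge. A space which is complete for a norm, a quasi-convex $F$-norm, or an $F$-norm is called respectively a {\em Banach space}, a {\em Fr\'echet space}, or an {\em $F$-space}. Every locally convex $F$-space $(X,|\cdot|)$ has an equivalent quasi-convex $F$-norm, namely $\sup_n\min(q_n,2^{-n})$, where $q_n$ is the gauge of the convex hull of $\{|x|\le2^{-n}\}$. So our Fr\'echet spaces are the usual ones. A subset $B$ of an $F$-normed space is {\em bounded} if $\sup_{y\in B}|\lambda y|\to0$ as $\lambda\to0$. The closed unit ball of a normed space $E$ is denoted by $B_E$.

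\begin{notation}
$\UB_\Fr,\OM_\Fr,\CG_\Fr$ are the three principles for Fr\'echet spaces, and $\UB_\FF,\OM_\FF,\CG_\FF$ are those for $F$-spaces. In $\UB_\Fr$ ({\em resp.} $\UB_\FF$), the target carries a quasi-convex $F$-norm ({\em resp.} an $F$-norm) and need not be complete.
\end{notation}

\begin{remark}
Completions exist in $\ZF$ (see \cite[Section~1]{BFK}), so one may equally require complete targets. Sequential completeness is weaker than completeness in $\ZF$, but all the proofs below work with either notion, and our theorems hold under both readings.
\end{remark}

\section{A criterion of unboundedness}\label{sec:criterion}
\subsection{Stationary sets}
Let $W$ be a normed space, and let $q$ be a seminorm which is unbounded on $B_W$. The sets
$$Z_n:=\{w\in B_W:\ q(w)\ge n\}\qquad(n\in\IN)$$
generate a filter. Following \cite{Mo}, call a subset of $W$ {\em stationary} if it meets every member of this filter. If a finite union is stationary, then so is one of its terms.

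\begin{lemma}\label{lem:split}
Let $g$ be a linear isometry of $W$ with $g^2=\id$, and let $V$ be a stationary $g$-invariant subspace. Then one of the subspaces $V^{\pm}:=\{w\in V:\ gw=\pm w\}$ is stationary.
\end{lemma}
\begin{proof}
If $w\in V\cap Z_{2n}$, then the vectors $\frac12(w\pm gw)$ belong to $V^\pm\cap B_W$ and have sum $w$, so one of them lies in $Z_n$. Thus $V^+\cup V^-$ is stationary.
\end{proof}

\subsection{Fixed vectors of an infinite subgroup}
A group is {\em Boolean} if the square of every element is the identity. Such a group is abelian. The next result will be applied in a ground model satisfying $\AC$.

\begin{theorem}[$\ZFC$]\label{th:criterion}
Let $H$ be a countably infinite Boolean group acting by linear isometries on a normed space $W$, with finite orbits. Let $q$ be a seminorm which is unbounded on $B_W$. Then there is an infinite subgroup $K$ of $H$ such that $q$ is unbounded on the set of $K$-fixed vectors of $B_W$.
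\end{theorem}
\begin{proof}
Write $H=\{g_n:n\in\IN\}$ and $W_0:=W$. By Lemma~\ref{lem:split}, we may define inductively signs $\varepsilon_n$ such that each
$$W_{n+1}:=\{w\in W_n:\ g_nw=\varepsilon_nw\}$$
is stationary; these subspaces are $H$-invariant since $H$ is abelian. Put $\chi(g_n):=\varepsilon_n$. Any finitely many $g\in H$ act as the scalars $\chi(g)$ on some $W_n$, and $W_n\ne\{0\}$. So $\chi$ is a homomorphism. Its kernel $H^+$ has index at most $2$, and every finite subset of $H^+$ fixes some $W_n$ pointwise.

We now choose $w_j\in Z_j$ and distinct $h_j\in H^+$ by induction. First take $w_j\in Z_j$ fixed by $h_0,\dots,h_{j-1}$, which is possible since each $W_n$ is stationary. The elements of $H^+$ fixing $w_0,\dots,w_j$ form a subgroup of finite index in $H$; take for $h_j$ one of them which has not been used. Every $h_j$ fixes every $w_i$, so the group $K$ generated by the $h_j$ is as required.
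\end{proof}

\section{The three principles in locally convex spaces}\label{sec:convex}
\subsection{Sequentially continuous seminorms}
Consider the following statement:
\begin{quote}
$\SC$: {\em If a seminorm on a normed space $E$ is unbounded on $B_E$, then it is unbounded on some sequence of points of $B_E$.}
\end{quote}
Equivalently, every sequentially continuous seminorm on a normed space is continuous.

\begin{notation}
Let $(A_n)_{n\ge1}$ be a sequence of sets and $J:=\bigcup_n\{n\}\times A_n$. We denote by $\IR^{(J)}$ the space of finitely supported functions on $J$, with the norm of $\ell^1(J)$. If the $A_n$ lie in a vector space and $\xi\in\IR^{(J)}$, we put $\sigma_n(\xi):=\sum_{a\in A_n}\xi(n,a)\,a$.
\end{notation}

\begin{proposition}\label{pr:ubsc}
$\UB\Rightarrow\SC$.
\end{proposition}
\begin{proof}
Let $p$ be a seminorm unbounded on $B_E$, and let $A_n:=\{a\in B_E:\ p(a)\le n\}$. For $\xi\in\IR^{(J)}$ we have $\|\sigma_n\xi\|\le\|\xi\|_1$ and $p(\sigma_n\xi)\le n\|\xi\|_1$. So $p\circ\sigma_n$ extends to a continuous seminorm $q_n$ on the Banach space $\ell^1(J)$. Since $p$ takes the value $n$ on $A_n$, the supremum of $q_n$ on the unit ball is $n$.

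Let $Y$ be the algebraic direct sum of the spaces $\ell^1(J)/\ker q_n$, normed by the sum of the $q_n$. The quotient mappings $\ell^1(J)\to Y$ are not equicontinuous. By $\UB$, there is $\xi$ with $\|\xi\|_1\le1$ and $\sup_nq_n(\xi)=\infty$. The truncations $\xi^k:=\xi\cdot1_{\{|\xi|>1/k\}}$ have finite support and converge to $\xi$. Hence $p$ is unbounded on the countable family $(\sigma_n\xi^k)_{n,k}$ of points of $B_E$.
\end{proof}

\begin{lemma}\label{lem:sc}
Assume $\SC$. Then:
\begin{enumerate}[(i)]
\item $\MCN$ holds.
\item On a space with a quasi-convex $F$-norm, every sequentially continuous quasi-convex $F$-seminorm is continuous.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Given non-empty sets $A_n$, apply $\SC$ to the seminorm $\sum_{n,a}n|\xi(n,a)|$ on $\IR^{(J)}$. We obtain a sequence $(\xi_j)$ such that, for infinitely many $n$, the support of some $\xi_j$ meets $\{n\}\times A_n$. The first such $j$ determines a non-empty finite subset of $A_n$. Use Remark~\ref{rem:partial}.

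(ii) Let $p$ be a discontinuous quasi-convex $F$-seminorm. For some $\varepsilon>0$, the convex, balanced, absorbing set $\{p\le\varepsilon\}$ is not a neighborhood of $0$. Its gauge $g$ is therefore a seminorm which is unbounded on each of the convex balanced sets $U_n:=\{|x|\le1/n\}$. Let $A_n:=\{a\in U_n:\ g(a)\le n\}$. If $\xi\in\IR^{(J)}$ and $\|\xi\|_1\le1$, then $\sigma_n\xi\in U_n$ and $g(\sigma_n\xi)\le n$.

The seminorm $\max_ng(\sigma_n\xi)$ is unbounded on the unit ball of $\IR^{(J)}$, hence on some sequence $(\xi_j)$ of this ball. For $k\ge1$, let $(n,j)$ be the first pair, in a fixed enumeration, with $g(\sigma_n\xi_j)>k$, and put $x_k:=\sigma_n\xi_j$. Then $n>k$, so $|x_k|\le1/k$, while $p(x_k)>\varepsilon$. Thus $p$ is not sequentially continuous.
\end{proof}

\subsection{Countably sub-additive $F$-seminorms}
Say that $p$ is {\em countably sub-additive} if $p(\sum_nx_n)\le\sum_np(x_n)$ for every convergent series. Here is a form of Zabreiko's lemma \cite{Za}, with the usual proof carried out in a separable subspace.

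\begin{lemma}\label{lem:zab}
Assume $\MCN$. Every countably sub-additive $F$-seminorm $p$ on an $F$-space is sequentially continuous.
\end{lemma}
\begin{proof}
Let $x_n\to0$, let $Y$ be the closed span of the $x_n$, and let $D$ be the dense countable set of their rational combinations. Write $B(\delta)$ for the open ball of $Y$ with center $0$ and radius $\delta$, and put $V_k:=\{y\in Y:\ p(y)\le2^{-k}\}$. We have $Y=\bigcup_{m\ge1}mV_{k+1}$ and $V_{k+1}-V_{k+1}\subseteq V_k$. Baire's theorem holds in $\ZF$ for separable complete metric spaces, so $\overline{V_k}$ is a neighborhood of $0$ in $Y$. Let $\delta_k$ be the first positive rational $\le2^{-k}$ with $B(\delta_k)\subseteq\overline{V_k}$. Using Lemma~\ref{lem:mc}(ii), choose for each $k$ and each $d\in D\cap B(\delta_k)$ a point $z(k,d)\in V_k$ with $|d-z(k,d)|<\delta_{k+1}/2$.

Let $y_k\in B(\delta_k)$. For $j\ge k$, given $y_j\in B(\delta_j)$, let $d_j$ be the first point of $D\cap B(\delta_j)$ with $|y_j-d_j|<\delta_{j+1}/2$, and put $y_{j+1}:=y_j-z(j,d_j)\in B(\delta_{j+1})$. Then $y_k=\sum_{j\ge k}z(j,d_j)$, so $p(y_k)\le2^{1-k}$. Hence $p$ is continuous on $Y$, and $p(x_n)\to0$.
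\end{proof}

\begin{proposition}\label{pr:omcg}
\begin{enumerate}[(i)]
\item $\SC$ implies $\OM_\Fr$ and $\CG_\Fr$.
\item $\ACN$ implies $\OM_\FF$ and $\CG_\FF$.
\item For each of the three classes of spaces, the open mapping theorem and the closed graph theorem each imply the uniform boundedness principle.
\end{enumerate}
\end{proposition}
\begin{proof}
We prove (i) and (ii) together. By Lemmas~\ref{lem:sc} and~\ref{lem:zab}, a countably sub-additive $F$-seminorm is continuous, provided in case (i) that it is quasi-convex and defined on a Fr\'echet space. Let $T:X\to Y$ be linear, with $X$ and $Y$ in the relevant class.

If $T$ has a closed graph, let $p(x):=|Tx|$. If $x=\sum x_n$ and $\sum p(x_n)<\infty$, then $\sum Tx_n$ converges, necessarily to $Tx$. So $p$ is countably sub-additive. In case (i) it is quasi-convex. Hence $p$ and $T$ are continuous.

If $T$ is continuous and onto, let $p(y):=\inf\{|x|:\ Tx=y\}$. This is an $F$-seminorm on $Y$, quasi-convex in case (i). Suppose that $y=\sum y_n$, $\sum p(y_n)<\infty$ and $\varepsilon>0$. Choose $x_n$ in the non-empty set
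$$\{x\in X:\ Tx=y_n,\ |x|\le p(y_n)+\varepsilon2^{-n}\}.$$
In case (i) these sets are convex, so Lemma~\ref{lem:mc}(i) allows this choice. Then $T(\sum x_n)=y$, whence $p(y)\le\sum p(y_n)+2\varepsilon$. So $p$ is countably sub-additive, hence continuous, and $T$ is open.

(iii) This is the classical argument. Given a pointwise bounded family $(T_i)$ on $X$, let $p(x):=\sup_i|T_ix|$ in the Banach case and $p(x):=\sup_i\min(1,|T_ix|)$ in the other cases. Then $\nu:=\max(|\cdot|,p)$ is a norm, a quasi-convex $F$-norm or an $F$-norm, according to the case. It is lower semi-continuous on $X$, so a $\nu$-Cauchy filter converges for $\nu$ to its limit in $X$. Thus $(X,\nu)$ is complete. The identity $(X,\nu)\to X$ is a continuous bijection, and its inverse has a closed graph. Either theorem shows that $p$ is continuous on $X$, which means that $(T_i)$ is equicontinuous.
\end{proof}

\subsection{Equivalence of the principles}
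\begin{theorem}\label{th:equiv}
In $\ZF$, the seven statements $\SC$, $\UB$, $\OM$, $\CG$, $\UB_\Fr$, $\OM_\Fr$, $\CG_\Fr$ are equivalent.
\end{theorem}
\begin{proof}
By Proposition~\ref{pr:omcg}, $\SC$ implies the three Fr\'echet statements. Each of them implies its Banach version. Each Banach version implies $\UB$, and $\UB\Rightarrow\SC$ by Proposition~\ref{pr:ubsc}.
\end{proof}

\section{$\ACN$ and the three principles in $F$-spaces}\label{sec:F}
\subsection{An $F$-norm which detects the rank}
Let $A$ be a finite set with $m\ge1$ elements. Let $M(A)$ be the space of real matrices with rows indexed by $A$ and columns indexed by $\{1,\dots,m\}$, and let $\|x\|_1$ be the sum of the absolute values of the entries of $x$. Imitating convergence in measure for operators, put
$$\rho_A(x):=\inf\Big\{\|x-y\|_1+\frac{\rank y}{m}:\ y\in M(A)\Big\}.$$

\begin{lemma}\label{lem:rank}
The mapping $\rho_A$ is an $F$-norm, and $\rho_A(x)\le\min(\|x\|_1,\frac1m\rank x)$. If $x$ is the matrix of a bijection $\{1,\dots,m\}\to A$, then $\rho_A(x)=1$.
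\end{lemma}
\begin{proof}
The rank is sub-additive and invariant under non-zero scalars, and $\rho_A(x)\ge\min(\|x\|_1,1/m)$. Taking $y=0$ or $y=x$ gives the upper bound. This proves the first sentence. Let $x$ be the matrix of a bijection. If $\rank y<m$, take $v\ne0$ with $yv=0$. Then $\|v\|_1=\|(x-y)v\|_1\le\|x-y\|_1\|v\|_1$, so $\|x-y\|_1\ge1$. Hence $\rho_A(x)=1$.
\end{proof}

\subsection{Recovering countable choice}
\begin{theorem}\label{th:F}
In $\ZF$, each of $\UB_\FF$, $\OM_\FF$, $\CG_\FF$ is equivalent to $\ACN$.
\end{theorem}
\begin{proof}
By Proposition~\ref{pr:omcg}, it remains to derive $\ACN$ from $\UB_\FF$. This statement implies $\UB$, hence $\SC$ and $\MCN$. So let $(A_n)_{n\ge1}$ be non-empty finite sets, with cardinals $m_n$. By Remark~\ref{rem:partial}, it is enough to choose a point in infinitely many of them.

Let $X$ be the $\ell^1$-sum of the spaces $(M(A_n),\|\cdot\|_1)$. Let $Y$ be their algebraic direct sum, with the $F$-norm $\sum_n\rho_{A_n}$. Define continuous linear mappings $T_n:X\to Y$ by $T_nx:=nm_nx_n\in M(A_n)$. By Lemma~\ref{lem:rank}, for each $n$ there is $x\in X$ with $\|x\|=1/n$ and $|T_nx|=1$. So $(T_n)$ is not equicontinuous, and $\UB_\FF$ gives $x\in X$ and $\varepsilon>0$ such that
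$$\sup_n\rho_{A_n}(\lambda T_nx)>\varepsilon\qquad\text{for all }\lambda>0.$$
Each single term tends to $0$ with $\lambda$, and is at most $(\rank x_n)/m_n$. Therefore $\rank x_n>\varepsilon m_n$ for infinitely many $n$. For such $n$, the matrix $x_n$ has more than $\varepsilon m_n$ distinct rows, so some row occurs fewer than $1/\varepsilon$ times. Take the lexicographically first such row. The indices at which it occurs form a non-empty subset of $A_n$ with fewer than $1/\varepsilon$ elements.

Hence there is a least $k\ge1$ for which there exist an infinite set $N\subseteq\IN$ and a family $(C_n)_{n\in N}$ of $k$-element sets $C_n\subseteq A_n$. We finish in the manner of \cite[Section~3.3]{Fe}. Suppose that $k\ge2$. Let $E$ be the algebraic direct sum of the spaces of functions on $C_n$ with sum zero, with the $\ell^1$ norm. Applying $\SC$ to the seminorm $\sum_nn\|\xi_n\|_1$, we select, as in Lemma~\ref{lem:sc}(i), a non-zero function with sum zero on $C_n$ for infinitely many $n$. The points where it is positive form a non-empty proper subset of $C_n$. Infinitely many of these subsets have the same cardinal, which contradicts the minimality of $k$. So $k=1$.
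\end{proof}

\section{A model of $\UB$ without countable choice}\label{sec:model}
We shall build a model of $\ZF+\SC+\neg\ACP$. The pairs of sets of reals in Cohen's second model (see \cite[Chapter~5]{Je73}) cannot be used. Indeed $\SC$ implies $\MCN$, and given a sequence of such pairs, one could select a finite non-empty subset of each symmetric difference, take its least element, and choose the member of the pair which contains it. We therefore put the $k$-th pair at height $k$ in a tower of generic sets. Such towers go back to Monro \cite{Mon}. Here each forcing condition also carries a group of symmetries of the part of the tower that it describes.

\subsection{The forcing}
The definitions of this subsection are made in the constructible universe $L$.

\subsubsection{Graphs}
Let $I:=\omega\times\omega_1$. The {\em level} of $u=(i,\alpha)$ is $\lv(u):=i$. For $k\ge1$, let $P_k:=\{(k,0),(k,1)\}$.

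A {\em graph} is a pair $(S,R)$, where $S$ is a countable subset of $I$ including every $P_k$, and $R$ is a binary relation on $S$ such that $uRv$ implies $\lv(v)=\lv(u)+1$. A graph $(S',R')$ {\em extends} $(S,R)$ if $S\subseteq S'$ and $R=R'\cap S^2$. An {\em automorphism} of $(S,R)$ is a permutation of $S$ which preserves the levels, the relation $R$ and its complement, fixes the points of level $0$, and maps each $P_k$ onto itself.

\subsubsection{Conditions}
\begin{definition}
A {\em condition} is a triple $c=(S_c,R_c,H_c)$, where $(S_c,R_c)$ is a graph and $H_c$ is a countably infinite Boolean group of automorphisms of this graph, such that:
\begin{enumerate}[(C1)]
\item every $h\ne\id$ in $H_c$ exchanges the two points of some $P_k$;
\item for every $i$, the subgroup fixing all points of level $\le i$ has finite index in $H_c$.
\end{enumerate}
We write $d\le c$ if the graph of $d$ extends that of $c$ and the subgroup
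$$H_{d/c}:=\{h\in H_d:\ h\rest S_c\in H_c\}$$
has finite index in $H_d$. The set of conditions is denoted by $\IP$.
\end{definition}

Conditions exist: take $S=\bigcup_kP_k$, $R=\varnothing$, and the group generated by the transpositions of the $P_k$. The relation $\le$ is a preorder, because the inverse image of a subgroup of finite index under a homomorphism has finite index. By (C1), the restriction homomorphism $H_{d/c}\to H_c$ is one-to-one.

Replacing $H_c$ by an infinite subgroup gives a condition $d\le c$. If this subgroup has finite index, then also $c\le d$. In that case $c$ and $d$ belong to the same generic filters and force the same statements.

\subsubsection{Lower bounds}
The second half of the next proof is the usual construction of the enveloping action of a partial action (see \cite{Ab}).

\begin{lemma}\label{lem:ext}
Let $c_0\ge c_1\ge\cdots$ be conditions, and let $(T,R)$ be a graph extending the graphs of all the $c_n$. Then there is a condition $c$, below every $c_n$, whose graph extends $(T,R)$.
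\end{lemma}
\begin{proof}
Write $S_n$ for $S_{c_n}$. By induction, choose $h_n\ne\id$ in $\bigcap_{m\le n}H_{c_n/c_m}$ and an integer $k_n$ such that:
\begin{itemize}
\item $h_n$ fixes all points of $S_n$ of level $\le\max(n+1,k_0,\dots,k_{n-1})$;
\item $h_n$ exchanges the points of $P_{k_n}$.
\end{itemize}
This is possible by (C1) and (C2), since a finite intersection of subgroups of finite index in $H_{c_n}$ is infinite.

{\em A partial action.} The sets $D_n:=S_n\cup\{u\in T:\ \lv(u)\le n\}$ increase and cover $T$. Extend $h_n$ to $D_n$ by the identity. If $u,v\in D_n$ have consecutive levels, then either both lie in $S_n$, or both have level $\le n+1$ and are fixed by $h_n$. So $h_n$ is an automorphism of the graph induced on $D_n$. For $n\ge m$, it acts on $S_m$ as an element of $H_{c_m}$, and it fixes $D_m\setminus S_m$ pointwise.

Let $\Gamma$ be the Boolean group with basis $(\gamma_n)_{n\in\IN}$. Let $\Gamma_m$ be the subgroup generated by the $\gamma_n$ with $n\ge m$; it has finite index. By the preceding paragraph, $\gamma_n\mapsto h_n\rest D_m$ defines an action of $\Gamma_m$ on $D_m$ by automorphisms. These actions agree wherever two of them are defined, and we write them $\gamma\cdot u$. For $u\in T$, let $m(u)$ be the least $m$ with $u\in D_m$. If $\gamma\in\Gamma_{m(u)}$, then $m(\gamma\cdot u)=m(u)$, because $\gamma$ also preserves each $D_m$ with $m<m(u)$.

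{\em The enveloping action.} Let $T^*$ be the quotient of $\Gamma\times T$ by the equivalence relation which identifies $(g\gamma,u)$ with $(g,\gamma\cdot u)$ for $\gamma\in\Gamma_{m(u)}$. The group $\Gamma$ acts on $T^*$ through the first coordinate. Identify $u\in T$ with the class of $(1,u)$. For $g\in\Gamma$ and $u\in T$ we then have
\begin{equation}\label{eq:env}
gu\in T\iff g\in\Gamma_{m(u)},\qquad\text{and in this case }gu=g\cdot u.
\end{equation}
Give $gu$ the level of $u$, and put $R^*:=\{(gu,gv):\ g\in\Gamma,\ uRv\}$. This relation is $\Gamma$-invariant. Moreover $R^*\cap T^2=R$. Indeed, suppose that $uRv$ and $gu,gv\in T$, and let $m:=\max(m(u),m(v))$. Then $u,v\in D_m$, and $g\in\Gamma_m$ by \eqref{eq:env}, so $(gu)R(gv)$.

The points of $T$ of level $0$ and the sets $P_k$ lie in $D_0$, on which the whole of $\Gamma$ acts. So $T^*$ has no new point of level $0$, and $\Gamma$ fixes the points of level $0$ and preserves each $P_k$. Since $T^*$ is countable, we may rename the points of $T^*\setminus T$ as unused points of $I$ of the same levels. Now $(T^*,R^*)$ is a graph extending $(T,R)$, and $\Gamma$ acts on it by automorphisms.

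If $g\ne1$ and $\gamma_n$ is the first basis element occurring in $g$, then $g$ exchanges the points of $P_{k_n}$, because the later $h_{n'}$ fix them. So the action is faithful and (C1) holds. The group $\Gamma_i$ fixes every $u\in T$ of level $\le i$, hence every $gu$, as $\Gamma$ is abelian. So (C2) holds, and $c:=(T^*,R^*,\Gamma)$ is a condition. Finally $\Gamma_m\subseteq H_{c/c_m}$, so $c\le c_m$ for every $m$.
\end{proof}

Taking for $(T,R)$ the union of the graphs, we see that $\IP$ is $\sigma$-closed. Taking a constant sequence, we see that any extension of the graph of a condition is contained, as an induced subgraph, in the graph of a stronger condition.

\subsection{The model}
Let $G$ be $\IP$-generic over $L$. Since $\IP$ is $\sigma$-closed, every $\omega$-sequence of elements of $L$ which lies in $L[G]$ belongs to $L$. In particular, no reals are added. Moreover every sequence $(c_n)$ in $G$ has a lower bound in $G$, because the conditions which are below all the $c_n$, or incompatible with one of them, form a dense set.

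\subsubsection{The generic sets}
By induction on the level, put
$$x_{(0,\alpha)}:=\alpha,\qquad x_v:=\{x_u:\ uR_cv\text{ for some }c\in G\}\quad(\lv(v)\ge1).$$
Let $v\ne v'$ have the same level $\ge1$. By Lemma~\ref{lem:ext} and genericity, the graph of some $c\in G$ contains $v$, $v'$ and a point $u$ related to $v$ but not to $v'$. No other condition of $G$ relates $u$ to $v'$, as $G$ is directed. It follows by induction that the mapping $x:u\mapsto x_u$ is one-to-one on each level. In particular,
$$F_k:=\{x_u:\ u\in P_k\}$$
has two elements for every $k\ge1$.

\subsubsection{Parameters}
If $\Phi\in L$ is a set of mappings $\omega\to I$, let
$$o(\Phi):=\{x\circ y:\ y\in\Phi\}.$$
If $h$ is a permutation defined on the ranges of these mappings, let $h\Phi:=\{h\circ y:\ y\in\Phi\}$. A {\em frame} of a condition $c$ is a set $\{h\circ e:\ h\in H_c\}$, where $e:\omega\to S_c$ is a bijection. Note that
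\begin{equation}\label{eq:frame}
\text{if $\Phi$ is a frame of $c$, $d\le c$ and $h\in H_{d/c}$, then $h\Phi=\Phi$.}
\end{equation}
Let $\cO$ be the set of all $o(\Phi)$, where $\Phi$ is a frame of a condition of $G$.

\begin{definition}
$\cN$ is the class of sets which are hereditarily definable in $L[G]$ from ordinals, $\cO$, and finitely many elements of $\cO$.
\end{definition}

This class, $\mathrm{HOD}(\cO)$, is a transitive model of $\ZF$ (see \cite[Chapter~13]{Je}). Elements of $L$ are ordinal definable, so they may be used as parameters. Fix a class function $\Delta$, defined in $L[G]$ by a formula with the single parameter $\cO$, such that the sets definable from ordinals, $\cO$ and a set $a$ are the values $\Delta(\alpha,a)$, where $\alpha$ is an ordinal.

Let $\Psi=\{h\circ e:\ h\in H_d\}$ be a frame of $d\in G$. If $t\in o(\Psi)$ and $\Phi\in L$ is a set of mappings $\omega\to S_d$, put $t*\Phi:=\{t\circ e^{-1}\circ y:\ y\in\Phi\}$. Then
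\begin{equation}\label{eq:star}
t*\Phi=o(h\Phi)\qquad\text{whenever }t=x\circ h\circ e\text{ with }h\in H_d.
\end{equation}

\begin{lemma}\label{lem:param}
\begin{enumerate}[(i)]
\item Every element of $\cN$ has the form $\Delta(\alpha,o(\Phi))$, where $\Phi$ is a frame of a condition of $G$.
\item The sequence $(F_k)_{k\ge1}$ belongs to $\cN$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $\Phi_1,\dots,\Phi_r$ be frames of $c_1,\dots,c_r\in G$. Take $d\in G$ below these conditions. Passing to a subgroup of finite index, assume that $H_d=H_{d/c_i}$ for all $i$. Let $\Psi$ be a frame of $d$. By \eqref{eq:frame} and \eqref{eq:star}, $o(\Phi_i)=t*\Phi_i$ for every $t\in o(\Psi)$. So the single parameter $o(\Psi)$ can replace all the $o(\Phi_i)$.

(ii) Given $u\in I$, take $d\in G$ with $u\in S_d$. By (C2) we may assume that $H_d$ fixes $u$. With $\Psi$ and $e$ as above, $x_u=t(e^{-1}(u))$ for every $t\in o(\Psi)$. By induction on the level, every $x_u$ belongs to $\cN$. Also $F_k=\{t(e^{-1}(v)):\ v\in P_k\}$ for all $k$ and all $t\in o(\Psi)$, so the whole sequence is definable from $o(\Psi)$ and $e$.
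\end{proof}

\subsubsection{Symmetries}
Let $\pi\in L$ be a permutation of $I$ which preserves the levels, fixes the points of level $0$ and preserves each $P_k$. It induces an automorphism of $\IP$, by transporting the graph and conjugating the group. If $\Phi$ is a frame of $c$, then $\pi\Phi$ is a frame of $\pi c$. So the canonical names satisfy
$$\pi\dot x_u=\dot x_{\pi u},\qquad\pi\dot o(\Phi)=\dot o(\pi\Phi),\qquad\pi\dot\cO=\dot\cO.$$
An element $h$ of $H_c$, extended by the identity outside $S_c$, is such a permutation, and $hc=c$. The symmetry lemma of forcing (see \cite[Chapter~14]{Je}) thus gives the following.

\begin{lemma}\label{lem:sym}
Let $\varphi$ be a formula with parameters in $L$, and let $h\in H_c$. If $c$ forces $\varphi(\dot\cO,\dot o(\Phi),\dot o(\Phi'),\dot x_u)$, then $c$ forces $\varphi(\dot\cO,\dot o(h\Phi),\dot o(h\Phi'),\dot x_{hu})$.
\end{lemma}

\subsection{Failure of choice for pairs}
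\begin{proposition}\label{pr:nochoice}
The sequence $(F_k)_{k\ge1}$ has no choice function in $\cN$.
\end{proposition}
\begin{proof}
Suppose that $f=\Delta(\alpha,o(\Phi))$ is one, where $\Phi$ is a frame of $c_0\in G$. Let $u_k\in P_k$ satisfy $f(k)=x_{u_k}$. The sequence $(u_k)$ belongs to $L$, so some $c\le c_0$ in $G$ forces $\Delta(\alpha,\dot o(\Phi))(k)=\dot x_{u_k}$ for every $k$. Take $h\ne\id$ in $H_{c/c_0}$. Then $h\Phi=\Phi$, and by (C1) there is $k$ with $hu_k\ne u_k$. Lemma~\ref{lem:sym} gives $f(k)=x_{hu_k}\ne x_{u_k}$, a contradiction.
\end{proof}

\subsection{Unbounded seminorms in the model}
\begin{proposition}\label{pr:scholds}
$\cN$ satisfies $\SC$.
\end{proposition}
\begin{proof}
In $\cN$, let $E$ be a normed space and let $p$ be a seminorm unbounded on $B_E$. These properties also hold in $L[G]$, which has the same reals. Write the structure formed by $E$, its operations, its norm and $p$ as $\Delta(\alpha,o(\Phi))$, where $\Phi$ is a frame of $c_*\in G$.

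{\em Step 1: a sequence of finite orbits.} Using $\AC$ in $L[G]$, choose $v_n\in B_E$ with $p(v_n)\ge n$, and write $v_n=\Delta(\alpha_n,o(\Phi_n))$, where $\Phi_n$ is a frame of $c_n\in G$. The sequence $(\alpha_n,\Phi_n,c_n)_n$ belongs to $L$. Take $c\in G$, below $c_*$ and all the $c_n$, which forces for each $n$ that $\Delta(\alpha_n,\dot o(\Phi_n))$ lies in the unit ball of the normed space given by $\Delta(\alpha,\dot o(\Phi))$. Passing to a subgroup of finite index, assume that $H_c=H_{c/c_*}$. Then $h\Phi=\Phi$ for all $h\in H_c$, and Lemma~\ref{lem:sym} gives
\begin{equation}\label{eq:ball}
\Delta(\alpha_n,o(h\Phi_n))\in B_E\qquad(n\in\IN,\ h\in H_c).
\end{equation}
The group $H_c$ acts on the countable set
$$\Omega:=\{(n,h\Phi_n):\ n\in\IN,\ h\in H_c\}\in L$$
through the second coordinate. The orbits are finite, since $H_{c/c_n}$ fixes $\Phi_n$. So $H_c$ acts by linear isometries, with finite orbits, on the space $W\in L$ of finitely supported real functions on $\Omega$, endowed with the $\ell^1$ norm.

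In $L[G]$, let $\Lambda:W\to E$ be the linear mapping which sends the basis vector indexed by $(n,\Phi')$ to $\Delta(\alpha_n,o(\Phi'))$. By \eqref{eq:ball}, $\Lambda(B_W)\subseteq B_E$. The seminorm $q:=p\circ\Lambda$ is unbounded on $B_W$. It is continuous on finite-dimensional subspaces, hence determined by its values on the countably many rational vectors of $W$. Therefore $q\in L$.

{\em Step 2: shrinking the group.} Let $\mathcal D\in L$ be the set of conditions $d\le c$ such that $H_d=H_{d/c}$ and $q$ is unbounded on
$$\{w\in B_W:\ (h\rest S_c)\,w=w\text{ for all }h\in H_d\}.$$
We claim that $\mathcal D$ is dense below $c$. Let $d'\le c$. The restrictions to $S_c$ of the elements of $H_{d'/c}$ form an infinite subgroup $H$ of $H_c$. Apply Theorem~\ref{th:criterion} in $L$ to $H$, $W$ and $q$, and let $K$ be the resulting infinite subgroup. Keep the graph of $d'$, and replace its group by $\{h\in H_{d'/c}:\ h\rest S_c\in K\}$. This gives a condition of $\mathcal D$ below $d'$, as claimed.

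So there are $d\in G\cap\mathcal D$ and a sequence $(w_j)\in L$ of vectors of $B_W$, fixed by $H_d$, such that $q(w_j)\to\infty$.

{\em Step 3: the sequence $(\Lambda w_j)$ belongs to $\cN$.} Let $\Psi=\{h\circ e:\ h\in H_d\}$ be a frame of $d$. For $t\in o(\Psi)$, let $\Lambda_t:W\to E$ be the linear mapping which sends the basis vector indexed by $(n,\Phi')$ to $\Delta(\alpha_n,t*\Phi')$. If $t=x\circ h\circ e$, then \eqref{eq:star} shows that $\Lambda_t(w)=\Lambda((h\rest S_c)\,w)$ for all $w\in W$. Consequently
$$\Lambda_t(w_j)=\Lambda(w_j)\qquad\text{for every }j\text{ and every }t\in o(\Psi).$$
This defines the sequence $(\Lambda w_j)_j$ from $\cO$, $o(\Psi)$, $o(\Phi)$ and elements of $L$. Its terms lie in $E\subseteq\cN$, so it belongs to $\cN$. It is a sequence of points of $B_E$, and $p(\Lambda w_j)=q(w_j)\to\infty$.
\end{proof}

\subsection{The independence result}
\begin{theorem}\label{th:model}
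If $\ZF$ is consistent, then so is $\ZF$ together with the following two assertions:
\begin{enumerate}[(i)]
\item the uniform boundedness principle, the open mapping theorem and the closed graph theorem hold for all Fr\'echet spaces, and in particular for all Banach spaces;
\item some sequence of two-element sets has no choice function.
\end{enumerate}
\end{theorem}
\begin{proof}
The model $\cN$ satisfies (i) by Proposition~\ref{pr:scholds} and Theorem~\ref{th:equiv}. It satisfies (ii) by Lemma~\ref{lem:param}(ii) and Proposition~\ref{pr:nochoice}.
\end{proof}

Let $\mathbf{WC}$ be the statement that the closed unit ball of every Hilbert space is weakly compact. By \cite[Theorem~3]{Mo} and the implications stated just before it, $\ACN\Rightarrow\mathbf{WC}\Rightarrow\ACF$, and $\mathbf{WC}$ does not imply $\ACN$. The implication $\ACN\Rightarrow\mathbf{WC}$ is credited there to Fremlin.

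\begin{corollary}
In $\ZF$, $\ACN$ is equivalent to $\UB+\mathbf{WC}$. If $\ZF$ is consistent, neither of $\UB$ and $\mathbf{WC}$ implies the other.
\end{corollary}
\begin{proof}
The equivalence follows from $\ACN\Rightarrow\UB\Rightarrow\MCN$ and $\ACN\Rightarrow\mathbf{WC}\Rightarrow\ACF$. If one of the two statements implied the other, it would imply $\ACN$. This is excluded by Theorem~\ref{th:model} and by the result just quoted.
\end{proof}

\begin{question}
Does $\UB$ together with the Hahn--Banach theorem imply $\ACN$ in $\ZF$?
\end{question}

\begin{question}
Does the uniform boundedness principle for operators between Hilbert spaces imply $\UB$?
\end{question}

\end{document}
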